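# Third-Order Asymptotics for All Discrete Memoryless Channels, and the Constant Term for Channels That Reveal a Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithm of the $\varepsilon$-error capacity of $n$ uses of a discrete memoryless channel (DMC), up to a bounded remainder, whenever the $\varepsilon$-dispersion is positive. The coefficient of $\log n$ is $0$, $\frac14$ or $\frac12$, and it can be decided by inputs that no capacity-achieving distribution uses. Together with known results for zero dispersion, this covers every DMC and every $\varepsilon$.

We then determine the remainder up to $o(1)$ for a class that contains every binary-input DMC with a zero entry and at least three distinct likelihood ratios. For these channels, random codes with independent codewords have optimal size up to a factor $1+o(1)$. This gives the exact constant term for the binary erasure channel and for a family of nonsingular channels. The constant term for channels without zero entries remains open.

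## I. Introduction

Let $M^*(W^n,\varepsilon)$ be the largest number of messages that $n$ uses of a DMC $W$ can carry with average error probability at most $\varepsilon\in(0,1)$. The work of Strassen [1], Hayashi [2] and Polyanskiy, Poor and Verdú [3] gives

$$\log M^*(W^n,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+\rho_n ,$$

where $C$ is the capacity, $V_\varepsilon$ is the $\varepsilon$-dispersion, and $\rho_n=O(\log n)$ if $V_\varepsilon>0$. This paper is about $\rho_n$.

Tomamichel and Tan [5] proved that $\rho_n\le\frac12\log n+O(1)$ whenever $V_\varepsilon>0$, and asked for a tight bound for all DMCs. Their bound is attained when a dispersion-achieving input has positive reverse dispersion [4, Cor. 54]. At the other extreme, $\rho_n=O(1)$ for the binary erasure channel (BEC) [3], [6] and for symmetric singular channels [7]. Baghali Khanian, Hayashi, Leung, Salek and Smith [8] recently extended this to all singular channels. They and Fang and Song [9] also settled the exotic channels, which have zero dispersion. The case left open in [8, after Thm. 2.11] is that of channels which are nonsingular only because of letters unused at capacity.

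Much less is known about the constant term. Moulin [10] bracketed it within a few nats for nonsingular, nonlattice DMCs. For the Gaussian channel, Taricco [11] narrowed the bracket to Euler's constant $\gamma_{\rm E}$, which is the distance between exact random coding and cone packing. We know of no DMC with positive dispersion for which the constant has been determined.

We prove two results. The first is that, for every DMC with $V_\varepsilon>0$,

$$\rho_n=\gamma\log n+O(1),\qquad \gamma\in\{0,\tfrac14,\tfrac12\},$$

with a single-letter rule for $\gamma$. The second is a converse that matches random coding up to $o(1)$ on a class of channels that we call *revealing*. It identifies the constant term for these channels, and shows that the meta-converse does not give the right constant even for the BEC.

The first result has a simple explanation. Once the output is fixed, $n^\gamma$ is the spread of the log-likelihoods of the competing codewords. A codeword can contain about $\sqrt n$ copies of certain unused letters at bounded cost, and these produce a spread of $n^{1/4}$. If the letters also shift the log-likelihood on average, then varying their number from one codeword to another produces a spread of $\sqrt n$. That the composition of a code can affect the third-order term was observed in [12]. Our converse combines a mixture of product output distributions, as in [5], with an output weighting in the spirit of [6], [7].

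The second result needs a different method. The usual converses say that decoding sets of total measure $\lambda$ cover at most $\min\{1,\lambda\}$ of the output space. We show that they cover at most $1-e^{-\lambda}+o(1)$, the fraction covered by independent sets. The reason is that a group of codewords which agree unusually seldom is very unlikely to be compatible with the output all at once. The codewords that remain compatible are therefore positively correlated, up to a vanishing error. The picture of candidates that evolve as the output is disclosed is borrowed from competing particle systems [13]. A related question, on how many coordinate sets a family can shatter, is treated in [14].

## II. Notation and Preliminaries

Logarithms are natural unless a base is shown, and $n$ is assumed large. The constants $K,c>0$ do not depend on $n$ and may change from line to line. We write $z:=\Phi^{-1}(\varepsilon)$ and $\varphi:=\Phi'$. The variable $\mathcal E$ is exponential with mean one and $\mathcal U$ is uniform on $(0,1)$. Each is independent of everything else.

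### A. Discrete Memoryless Channels

The alphabets $\mathcal X,\mathcal Y$ are finite, every output is accessible, and $W_x:=W(\cdot|x)$. The capacity-achieving output distribution $Q^*$ is unique and has full support. Put

$$\imath(x,y):=\log\frac{W(y|x)}{Q^*(y)},$$

and let $D_x\le C$ and $v_x$ be the mean and variance of $\imath(x,\cdot)$ under $W_x$. Define

$$\mathcal X^*:=\{x:D_x=C\},\qquad d(P):=C-\sum_xP(x)D_x,\qquad v(P):=\sum_xP(x)v_x .$$

The capacity-achieving input distributions form the polytope $\Pi=\{P:PW=Q^*,\ d(P)=0\}$. As in [5], $V_\varepsilon$ is the minimum of $v$ on $\Pi$ for $\varepsilon<\frac12$ and the maximum otherwise. Let $\Pi_\varepsilon$ be the set of maximizers of $z\,v(P)$ on $\Pi$, so that $\Pi_{1/2}=\Pi$. Let $\mathcal X_\varepsilon\subseteq\mathcal X^*$ be the union of the supports of these maximizers.

A set of inputs is *singular* [7] if, in every column of $W$, the nonzero entries belonging to these inputs are equal. Suppose that $\mathcal X_\varepsilon$ is singular. Every output is reachable from $\mathcal X_\varepsilon$, so each column $y$ has a common value $w(y)>0$. We then set

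$$u(x,y):=\log\frac{W(y|x)}{w(y)},\qquad \bar u_x:=\sum_yW(y|x)\,u(x,y).$$

On $\mathcal X_\varepsilon$ the function $\imath$ equals $\log(w/Q^*)$ almost surely. Hence

$$v(P)=\operatorname{Var}_{Q^*}\!\big[\log(w/Q^*)\big]=V_\varepsilon\qquad\text{for all }P\in\Pi_\varepsilon. \tag{1}$$

We call $W$ *revealing* if there are a map $f:\mathcal X\to\{0,1\}$, outputs $y_a,y_b,y_c$, and numbers $\omega>0$ and $\omega_1>\omega_0\ge0$ such that, for all $x$,

$$W(y_a|x)=\omega\,W(y_b|x)\,1\{f(x)=0\},\qquad W(y_c|x)=\omega_{f(x)}W(y_b|x), \tag{2}$$

and $Q^*(y_a)<\omega Q^*(y_b)$. Compared with $y_b$, the output $y_a$ certifies that $f(x)=0$, while $y_c$ is evidence that $f(x)=1$. There are two basic examples.

* A binary-input DMC is revealing if it has a zero entry and at least three distinct ratios $W(y|1)/W(y|0)\in[0,\infty]$. To see this, label the inputs so that some output $y_a$ has ratio $0$, and choose $y_b,y_c$ with ratios $0<r_b<r_c\le\infty$. The only binary-input channels with a zero entry that are excluded are those equivalent to a Z-channel or a noiseless channel.
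* Any DMC becomes revealing if, with an arbitrarily small probability, its output is replaced by a nonconstant bit $f(x)$ sent through a BEC with separate output letters.

### B. Codes and $\varepsilon$-Error Capacity

A code consists of codewords $\mathbf x_1,\dots,\mathbf x_M\in\mathcal X^n$ and a decoder. Messages are equiprobable, and $M^*(W^n,\varepsilon)$ is the largest $M$ for which the error probability can be at most $\varepsilon$.

Draw $M$ codewords independently from a distribution $\bar P$ on $\mathcal X^n$. The expected success probability of maximum-likelihood decoding is $\frac1M\sum_{\mathbf y}\mathrm E\max_mW^n(\mathbf y|\mathbf X_m)$, which equals

$$p_{\rm suc}(\bar P,M)=\frac1M\sum_{\mathbf y}\int_0^\infty\Big(1-\big(1-\bar P[W^n(\mathbf y|\mathbf X)>t]\big)^M\Big)\,dt. \tag{3}$$

Let $M_{\rm rc}(W^n,\varepsilon)$ be the largest $M$ with $\max_{\bar P}p_{\rm suc}(\bar P,M)\ge1-\varepsilon$. Clearly $M_{\rm rc}\le M^*$.

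The function (3) is nonincreasing in $M$ and concave in $\bar P$. We may therefore average $\bar P$ over permutations of the coordinates, which leaves a concave program over types. A binary-input channel is *symmetric* if an involution of $\mathcal Y$ exchanges its rows. In that case we may also average over translations, so the uniform $\bar P$ is optimal.

## III. Main Results and Proofs

**Theorem 1.** *For every DMC $W$ and every $\varepsilon$ with $V_\varepsilon>0$,*

$$\log M^*(W^n,\varepsilon)=nC+z\sqrt{nV_\varepsilon}+\gamma\log n+O(1),$$

*where $\gamma$ is given by the following table.*

| Case | Condition | $\gamma$ |
|---|---|---|
| (i) | $\mathcal X_\varepsilon$ is not singular | $1/2$ |
| (ii) | $\mathcal X_\varepsilon$ is singular, and $\bar u_x\ne0$ for some $x\in\mathcal X^*$ | $1/2$ |
| (iii) | $\mathcal X_\varepsilon$ is singular, $\mathcal X^*$ is not, and $\bar u_x=0$ for all $x\in\mathcal X^*$ | $1/4$ |
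| (iv) | $\mathcal X^*$ is singular | $0$ |

Case (i) is due to [4], [5]. Case (iv) is due to [8] when the whole alphabet is singular. The other cases are new.

**Theorem 2.** *For every revealing DMC $W$ and every $\varepsilon\in(0,1)$,*

$$\log M^*(W^n,\varepsilon)=\log M_{\rm rc}(W^n,\varepsilon)+o(1).$$

**Corollary 3.** *(a) For the BEC with erasure probability $\delta\in(0,1)$,*

$$\log_2M^*(W^n,\varepsilon)=\Psi^{-1}\Big(n(1-\delta)+z\sqrt{n\delta(1-\delta)}+\frac{2\delta-1}{6}(z^2-1)\Big)+o(1),$$

*where $\Psi(t):=\mathrm E\lceil t+\log_2(\mathcal U/\mathcal E)\rceil-\frac12$. The function $\Psi^{-1}(t)-t$ has period one. It differs from $(1-\gamma_{\rm E})/\log2\approx0.61$ by less than $2\cdot10^{-7}$.*

*(b) Let $W$ be a symmetric binary-input DMC with a zero entry, whose finite log-likelihood ratios are not all integer multiples of one number. For uniform $X$, let $V$ and $\mu_3$ be the variance and third central moment of $\imath(X,Y)$, and let $V^{\rm r}:=\mathrm E\operatorname{Var}[\imath(X,Y)|Y]$. Then*

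$$\log M^*(W^n,\varepsilon)=nC+z\sqrt{nV}+\frac12\log(2\pi e\,nV^{\rm r})+\frac{\mu_3+3V^{\rm r}}{6V}(z^2-1)-\gamma_{\rm E}+o(1).$$

*Remark 1.* If $V_\varepsilon=0$, then $\rho_n=O(1)$ unless $W$ is exotic and $\varepsilon\ge\frac12$ [5, Thm. 1]. Here *exotic* means that $v$ vanishes on $\Pi$ but $v_x>0$ for some $x\in\mathcal X^*$. For exotic channels, $\rho_n=\frac14\log n+O(1)$ at $\varepsilon=\frac12$. Above $\frac12$ one has $\rho_n=\kappa n^{1/3}+\frac13\log n+O(1)$ with an explicit $\kappa$ [8, Thm. 2.10], [9]. Thus Theorem 1 completes the expansion up to $O(1)$ for all DMCs.

*Remark 2.* Cases (ii) and (iii) both occur. For (ii), add to the BEC with $\delta=\frac14$ a third input that is never erased and whose output entropy is $\delta\log2-\log(1-\delta)$. This input lies in $\mathcal X^*$. No member of $\Pi$ uses it, because it would lower the erasure probability. Its $\bar u$ equals $-\delta\log 2$, so its presence multiplies $M^*$ by a factor of order $\sqrt n$.

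For (iii), take the rows $(\frac12,\frac12,0,0)$, $(0,0,\frac12,\frac12)$ and $(1-2\beta,\beta,\beta,0)$, where $\beta<\frac13$ gives the last row entropy $\log2$. Then erase the output with probability $\delta\in(0,1)$.

*Remark 3.* The converse for the BEC in [3, Thm. 38] corresponds to deleting $\mathcal E$ from the definition of $\Psi$. Averaged over a period, it exceeds the true value by $\gamma_{\rm E}$ nats. Theorem 2 does not hold for all DMCs; see Remark 4.

The proofs occupy six subsections. Subsection A collects estimates for sums of independent variables. Subsections B and C prove the two halves of Theorem 1. Subsection D contains the covering inequality, Subsection E derives Theorem 2 from it, and Subsection F evaluates the constants.

### A. Sums of Independent Variables

**Lemma 4.** *Let $S$ be a sum of at most $n$ independent variables bounded in absolute value by a fixed constant. Let $\mu$ be its mean and $\sigma$ its standard deviation.*

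*(a) If $\sigma>0$, then $|\Pr[S\le t]-\Phi(\frac{t-\mu}\sigma)|\le K/\sigma$, and $\Pr[t\le S\le t+\ell]\le K(1+\ell)/\sigma$ for $\ell\ge0$.*

*(b) If $\sigma\ge1$, then $\Pr[t\le S\le t+1]\le K\sigma/(\sigma^2+(t-\mu)^2)$.*

*(c) For all $t>0$, $\Pr[S>\mu+z\sigma+K+t]\le1-\varepsilon-c\min\{1,t/\sqrt n\}$.*

*Proof.* Part (a) is the Berry–Esseen theorem [15, Sec. XVI.5] and its immediate consequence.

Part (b) follows from (a) if $|t-\mu|\le4\sigma$, and from Chebyshev's inequality if $\sigma$ is bounded. Otherwise split $S$ into two sums, each of variance at least $\sigma^2/4$. On the event in question, one of them deviates from its mean by at least $|t-\mu|/4$. Apply Chebyshev's inequality to that sum and (a) to the other.

For (c), use (a) together with $\Phi(z+r)\ge\varepsilon+c\min\{1,r\}$ and $\sigma\le K\sqrt n$. This works when $\sigma$ exceeds a suitable constant. For smaller $\sigma$, use Chebyshev's inequality. ∎

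**Lemma 5.** *Let $(S_1,F_1)$ and $(S_2,F_2)$ be independent pairs, where each $S_i$ is as in Lemma 4 and has variance at least $cn$. Put $S=S_1+S_2$ and $F=F_1+F_2$. For nondecreasing $\psi\ge0$ and $r\ge0$,*

$$\Pr\big[|S-t|\le\psi(|F|),\ |F|\ge r\big]\le\frac K{\sqrt n}\sum_{i=1}^2\mathrm E\big[(1+\psi(2|F_i|))\,1\{2|F_i|\ge r\}\big].$$

*Proof.* We have $2|F_i|\ge|F|$ for some $i$. Condition on $(S_i,F_i)$ and apply Lemma 4(a) to the other sum. ∎

### B. A Converse Bound with Weighted Outputs

We use the symbol-wise converse [5, Prop. 6] in the following form. Let $R:\mathcal Y^n\to[0,\infty)$ and $\delta>0$. If

$$\Pr\big[W^n(\mathbf Y|\mathbf x)>R(\mathbf Y)\,\big|\,\mathbf X=\mathbf x\big]\le1-\varepsilon-\delta\quad\text{for all }\mathbf x, \tag{4}$$

then $M^*\le\delta^{-1}\sum_{\mathbf y}R(\mathbf y)$. Indeed, the outputs with $W^n\le R$ contribute at most $\frac1M\sum_{\mathbf y}R(\mathbf y)$ to the success probability.

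**Proposition 6.** *In Cases (iii) and (iv), $\log M^*(W^n,\varepsilon)\le nC+z\sqrt{nV_\varepsilon}+\gamma\log n+O(1)$.*

*Proof. Step 1: the cost of a type.* Hoffman's theorem [16] bounds the distance from a point to a nonempty polyhedron by a constant times the total violation of the defining constraints. Put $r:=\|PW-Q^*\|_1+d(P)$. Applied to $\Pi$ and to $\Pi_\varepsilon$, the theorem gives

$$z(v(P)-V_\varepsilon)\le Kr,\qquad \operatorname{dist}(P,\Pi_\varepsilon)\le K\big(r+[z(V_\varepsilon-v(P))]_+\big).$$

Hence $z(v(P)-V_\varepsilon)\le Kr-c\operatorname{dist}(P,\Pi_\varepsilon)$. Divide by $\sqrt{v(P)}+\sqrt{V_\varepsilon}$, which is bounded above and away from zero. We obtain constants $K_0,c_0>0$ such that, for all $P$,

$$z\sqrt{v(P)}\le z\sqrt{V_\varepsilon}-c_0\operatorname{dist}(P,\Pi_\varepsilon)+K_0\big(\|PW-Q^*\|_1+d(P)\big). \tag{5}$$

For $\mathbf s\in\{\pm1\}^{\mathcal Y}$, let $Q_{\mathbf s}(y)$ be the distribution proportional to $Q^*(y)e^{K_0\mathbf s(y)/\sqrt n}$. Given an input $\mathbf x$ of type $P$, choose $\mathbf s$ to be the sign pattern of $PW-Q^*$, and put

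$$S:=\log\frac{W^n(\mathbf Y|\mathbf x)}{Q_{\mathbf s}^n(\mathbf Y)},\qquad \Delta:=c_0\sqrt n\operatorname{dist}(P,\Pi_\varepsilon)+\frac n2\,d(P).$$

The mean of $S$ is $nC-nd(P)-K_0\sqrt n\,\|PW-Q^*\|_1+O(1)$. By Minkowski's inequality, its standard deviation is $\sqrt{nv(P)}+O(1)$. So by (5) and Lemma 4(c), there is $\tau_0=nC+z\sqrt{nV_\varepsilon}+O(1)$, independent of $\mathbf x$, with

$$\Pr[S>\tau_0-\Delta+t]\le1-\varepsilon-c\min\{1,t/\sqrt n\}\qquad(t>0). \tag{6}$$

*Step 2: the weighting.* Let $U:=\sum_iu(x_i,Y_i)$. At most $K\Delta$ letters of $\mathbf x$ lie outside $\mathcal X^*$, and at most $K\sqrt n\,\Delta$ lie outside $\mathcal X_\varepsilon$. In Case (iv) this gives $|U|\le K\Delta$. In Case (iii) it gives $|\mathrm EU|\le K\Delta$ and $\operatorname{Var}U\le K\sqrt n\,\Delta$. In both cases,

$$\mathrm E|U|\le Kn^\gamma(1+\Delta). \tag{7}$$

Let $L\ge2$ and $B>0$ be constants to be chosen. Put $\ell:=Ln^\gamma$, $\tau:=\tau_0+B$, and

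$$T_{\mathbf s}(\mathbf y):=\log\frac{\prod_iw(y_i)}{Q_{\mathbf s}^n(\mathbf y)}-\tau,\qquad R(\mathbf y):=e^\tau\sum_{\mathbf s}Q_{\mathbf s}^n(\mathbf y)\,e^{-|T_{\mathbf s}(\mathbf y)|/\ell}.$$

By (1), $T_{\mathbf s}$ has variance of order $n$ under $Q^n_{\mathbf s}$. Lemma 4(a) therefore gives

$$\sum_{\mathbf y}R(\mathbf y)\le Ke^\tau\ell/\sqrt n. \tag{8}$$

For the sign pattern belonging to $\mathbf x$, we have $S-\tau=T_{\mathbf s}+U$. If $W^n(\mathbf Y|\mathbf x)>R(\mathbf Y)$, then $S-\tau>-(|S-\tau|+|U|)/\ell$. Since $\ell\ge2$, this implies

$$S>\tau-2|U|/\ell. \tag{9}$$

*Step 3: the probability of (9).* Fix a small constant $\eta\in(0,\frac12)$.

Suppose first that $\Delta\le\eta\sqrt n$. Then $P$ is close to $\Pi_\varepsilon$. By (1), the positions with $x_i\in\mathcal X_\varepsilon$ contribute variance at least $nV_\varepsilon/4$ to $S$, and these positions are independent of $U$. Use (6) with $t=\Delta+B$. Then use Lemma 4(a), conditionally on the other positions, together with (7). The probability of (9) is at most

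$$1-\varepsilon-\frac{c(\Delta+B)}{\sqrt n}+\frac K{\sqrt n}\Big(1+\frac{1+\Delta}L\Big).$$

Suppose next that $\Delta>\eta\sqrt n$. By (6), (7) and Markov's inequality, the probability of (9) is at most

$$\Pr[S>\tau_0-\Delta/2]+\Pr[2|U|/\ell\ge\Delta/2]\le1-\varepsilon-c\eta/2+K/L .$$

The constants in these two bounds do not depend on $L$ or $B$. For large $L$ and $B$, both bounds are at most $1-\varepsilon-n^{-1/2}$. Thus (4) holds with $\delta=n^{-1/2}$, and (8) gives $M^*\le Ke^\tau\ell$. ∎

### C. Random Codes of Mixed Composition

**Proposition 7.** *In all four cases, $\log M^*(W^n,\varepsilon)\ge nC+z\sqrt{nV_\varepsilon}+\gamma\log n-O(1)$.*

*Proof.* Choose $P^*\in\Pi_\varepsilon$ with support $\mathcal X_\varepsilon$. Then $v(P^*)>0$ and $z\sqrt{v(P^*)}=z\sqrt{V_\varepsilon}$. For a letter $x_0\in\mathcal X^*$, put

$$P_\theta:=P^*+\theta n^{-1/2}(\delta_{x_0}-P^*),\qquad Q_\theta:=P_\theta W .$$

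For each codeword we draw $\theta$ independently from a law $\nu$, and then draw the letters i.i.d. from $P_\theta$. The choices are as follows.

* In Cases (i) and (iv), $\theta=0$.
* In Case (iii), $\theta=1$, and $u(x_0,y_0)\neq0$ for some $y_0$ reachable from $x_0$.
* In Case (ii), $\theta$ is uniform on $[1,2]$, and $\bar u_{x_0}\ne0$.

Fix $\mathbf y$ whose type $\hat Q$ is within a small constant distance of $Q^*$. Let $\Pr_\theta[\cdot|\mathbf y]$ be the posterior law of $\mathbf X\sim P_\theta^n$. Under this law, $\Lambda:=\log W^n(\mathbf y|\mathbf X)$ is a sum of independent bounded terms. We claim that, for all $a$,

$$\int\Pr{}_\theta[a\le\Lambda\le a+1\,|\,\mathbf y]\,\nu(d\theta)\le Kn^{-\gamma}. \tag{10}$$

This is trivial in Case (iv). The variance of $\Lambda$ has order $n$ in Case (i) and order $\sqrt n$ in Case (iii), so Lemma 4(a) applies to those cases.

In Case (ii) the variance also has order $\sqrt n$. The mean $\mu(\theta)$ of $\Lambda$ satisfies

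$$\mu'(\theta)=\sqrt n\sum_y\frac{\hat Q(y)Q^*(y)}{Q_\theta(y)^2}\,W(y|x_0)\,u(x_0,y).$$

The sum is close to $\bar u_{x_0}$, so $\mu'$ has constant sign and $|\mu'|\ge c\sqrt n$. Integrating Lemma 4(b) over $\theta$ gives (10).

Put $F:=n^{-1/2}\sum_i\big(W(y_i|x_0)/Q^*(y_i)-1\big)$, so that $Q_\theta^n(\mathbf y)\le Q^{*n}(\mathbf y)e^{2|F|}$. For an independent codeword $\bar{\mathbf X}$, Bayes' rule and (10) give

$$\Pr[\log W^n(\mathbf y|\bar{\mathbf X})\ge a]=\int Q_\theta^n(\mathbf y)\,\mathrm E_\theta\big[e^{-\Lambda}1\{\Lambda\ge a\}\,\big|\,\mathbf y\big]\,\nu(d\theta)\le K_1n^{-\gamma}e^{-a+2|F|}\,Q^{*n}(\mathbf y).$$

Let $S:=\sum_i\imath(X_i,Y_i)$ and $t:=\log(K_1Mn^{-\gamma})$. The random coding union bound [3, Thm. 16] shows that the error probability is at most

$$\mathrm E\min\{1,e^{t-S+2|F|}\}+e^{-cn}=\Pr[S\le t+\mathcal E+2|F|]+e^{-cn}.$$

Condition on the $\theta$ of the transmitted codeword. Then $S$ has mean $nC$ and variance $nv(P^*)+O(\sqrt n)$. The two halves of the block contribute terms $F_1,F_2$ to $F$ with $\mathrm E|F_i|=O(1)$. By Lemmas 4(a) and 5, the error probability is at most

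$$\Phi\Big(\frac{t-nC}{\sqrt{nv(P^*)}}\Big)+\frac K{\sqrt n}.$$

This is at most $\varepsilon$ when $t\le nC+z\sqrt{nV_\varepsilon}-B$ for a large constant $B$. ∎

*Proof of Theorem 1.* Proposition 7 gives the lower bounds, and Proposition 6 gives the upper bounds in Cases (iii) and (iv). The upper bound with $\gamma=\frac12$ holds whenever $V_\varepsilon>0$ by [5, Thm. 1]. ∎

### D. A Covering Inequality

Consider a finite list of words $x_m\in\{0,1\}^N$, with repetitions allowed. Each word has weight $|x_m|$ and an integer threshold $\tau_m\le l$. Let $I,J$ be uniformly random disjoint sets of coordinates, of sizes $j$ and $l$. Let $s_m$ be the number of ones of $x_m$ in $J$.

We say that $m$ *hits* if $x_m$ vanishes on $I$ and $s_m\ge\tau_m$. Let $\lambda$ be the expected number of hits, and let $H$ be the probability of at least one hit.

**Lemma 8.** *Fix $0<p<q\le1$. Consider any sequence of such lists for which $j$, $l$ and $N-j-l$ tend to infinity and, uniformly in $m$,*

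$$\frac{\tau_m}l\to q,\qquad\frac{|x_m|-\tau_m}{N-j-l}\to p .$$

*Then the following hold.*

*(a) $\mathrm E[s_m-\tau_m\,|\,m\text{ hits}]=O(1)$, uniformly in $m$.*

*(b) Replacing $j$ by $j+1$ multiplies $\lambda$ by $1-p+o(1)$.*

*(c) $H\le1-e^{-\lambda}+o(1)$.*

*Proof.* Given that $x_m$ vanishes on $I$, the variable $s_m$ is hypergeometric. The ratio of its probabilities at $s+1$ and at $s$ is

$$\frac{|x_m|-s}{N-j-l-(|x_m|-s)+1}\cdot\frac{l-s}{s+1}.$$

This ratio decreases in $s$. At $s=\tau_m$ it tends to $\frac{p(1-q)}{(1-p)q}<1$, which proves (a).

Now add to $I$ a uniformly chosen coordinate from outside $I\cup J$. A word that hits continues to do so with probability $1-(|x_m|-s_m)/(N-j-l)$. So (b) follows from (a).

For (c) we may assume that $\lambda$ is bounded, since the claim is trivial along subsequences with $\lambda\to\infty$. Order $I$ and $J$ at random. At *stage* $i$, we know $I$ and all but the last $i$ elements of $J$. The remaining coordinates are *free*. Throughout, $i$ is bounded by a fixed integer $k$.

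For a word that vanishes on $I$, let $d_m$ be $\tau_m$ minus its number of ones on the known part of $J$. Call such a word *active* if $1\le d_m\le i$. An active word has a fraction $p+o(1)$ of ones on the free coordinates, so it goes on to hit with probability at least $p^i-o(1)$. The expected number of active words is therefore at most a constant $A$.

*Step 1: active words are not negatively correlated.* Fix $r\ge1$ and $\eta\in(0,(1-p)^r)$. Call a set of $r$ active words *bad* if their common zeros make up less than a fraction $(1-p)^r-\eta$ of the free coordinates. We show that a bad set exists with probability $o(1)$.

Fix an integer $t$, and forget the last $t$ elements of $I$. Let $\mathcal L$ be the list of words that vanish on the rest of $I$ and have $1\le d_m\le i$. Each of them becomes active with probability $(1-p)^t+o(1)$ when the forgotten elements are restored. Hence $\mathrm E|\mathcal L|\le2A(1-p)^{-t}$. By Markov's inequality, $|\mathcal L|\le t(1-p)^{-t}$ except with probability $2A/t$.

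Condition on everything that is still known. An $r$-subset of $\mathcal L$ can become bad only if its common zeros make up at most a fraction $(1-p)^r-\eta/2$ of the unknown coordinates. It must also vanish on all $t$ forgotten elements, which then has probability at most

$$\big((1-p)^r-\eta/2\big)^t\le(1-p)^{rt}(1-\eta/2)^t .$$

By the union bound, a bad set exists with probability at most $2A/t+t^r(1-\eta/2)^t$. Taking the limit along the sequence and then letting $t\to\infty$ proves the assertion.

The number of active words has bounded mean. It follows that, for every fixed $\eta>0$, with probability $1-o(1)$ every set $T$ of active words vanishes simultaneously on at least a fraction $(1-p)^{|T|}-\eta$ of the free coordinates.

*Step 2: comparison with independent words.* Let $\psi_i(d):=\Pr[\mathrm{Bin}(i,p)\ge d]$. At stage $i$, define

$$G_i:=\prod_{m:\ x_m|_I=0}\big(1-\psi_i(d_m)\big).$$

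Thus $G_0$ is the indicator that no word hits. We claim that $\mathrm EG_{i-1}\ge\mathrm EG_i-o(1)$.

Condition on stage $i$. If some $d_m\le0$, then $G_i=0$ and there is nothing to prove. Otherwise only the active words contribute to $G_i$ and $G_{i-1}$. The next element $e$ of $J$ is uniform on the free coordinates, and

$$G_{i-1}=\prod_{m\text{ active}}\big(\alpha_m+\beta_m1\{x_m(e)=0\}\big),$$

where

$$\alpha_m:=1-\psi_{i-1}(d_m-1),\qquad\beta_m:=\psi_{i-1}(d_m-1)-\psi_{i-1}(d_m).$$

These numbers are nonnegative. They satisfy $\alpha_m+\beta_m\le1$ and $\alpha_m+(1-p)\beta_m=1-\psi_i(d_m)$. Expand the product and apply Step 1 to each term. On an event of probability $1-o(1)$, the conditional mean of $G_{i-1}$ is then at least

$$\prod_m\big(\alpha_m+(1-p)\beta_m\big)-\eta\prod_m(\alpha_m+\beta_m)\ge G_i-\eta .$$

Since $\eta$ is arbitrary, the claim follows. Iterating it gives $1-H\ge\mathrm EG_k-o(1)$ for every fixed $k$.

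*Step 3: the Poisson bound.* At stage $k$, a word vanishing on $I$ has conditional probability $(1+o(1))\psi_k(d_m)$ of hitting, uniformly in $m$. Therefore

$$\mathrm E\sum_m\psi_k(d_m)=\lambda+o(1).$$

Let $q':=(p+q)/2$, and call a word *early* if $d_m<q'k$. For words that are not early, $\psi_k(d_m)\le\eta_k$, where $\eta_k\to0$ as $k\to\infty$.

Suppose that $m$ hits. Then $d_m$ equals the number of its ones among the last $k$ elements of $J$, minus $s_m-\tau_m$. Given $s_m$, that number is hypergeometric, with mean at least $(q-o(1))k$ and variance at most $k$. By Chebyshev's inequality and (a), $\Pr[m\text{ is early}\,|\,m\text{ hits}]\le K/k+o(1)$, with $K$ independent of $k$. Hence

$$\mathrm E\sum_{m\text{ early}}\psi_k(d_m)\le K\lambda/k+o(1).$$

Finally,

$$G_k\ge\exp\Big(-\frac1{1-\eta_k}\sum_m\psi_k(d_m)\Big)-\sum_{m\text{ early}}\psi_k(d_m).$$

Jensen's inequality gives $\mathrm EG_k\ge e^{-\lambda/(1-\eta_k)}-K\lambda/k-o(1)$. Letting $k\to\infty$ proves (c). ∎

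Because the lemma holds along every admissible sequence, its error terms are uniform over any family of lists that satisfies the hypotheses uniformly.

### E. Optimality of Random Codes

**Proposition 9.** *Let $W$ be revealing and let $\theta\in(0,1)$. Consider codes with error probability at most $\varepsilon$ and with $\log M\ge nC-O(\sqrt n)$. Let $\bar P$ be the law of a uniformly chosen codeword whose coordinates are permuted at random. Then $p_{\rm suc}(\bar P,\lfloor\theta M\rfloor)\ge1-\varepsilon$ for all large $n$.*

*Proof. Step 1: reduction to hits.* Given $\mathbf y$, let $I$ and $J$ be the positions of $y_a$ and $y_c$, and let $j$ and $l$ be their sizes. Let $\tilde{\mathbf y}$ be obtained by replacing both letters with $y_b$. Let $N$ be the number of $y_b$'s in $\tilde{\mathbf y}$, and let $x_m\in\{0,1\}^N$ list the values of $f$ on the letters of $\mathbf x_m$ at those positions. By (2), with $0^0=1$,

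$$W^n(\mathbf y|\mathbf x_m)=\omega^j\,1\{x_m|_I=0\}\,g_m(s_m),\qquad g_m(s):=W^n(\tilde{\mathbf y}|\mathbf x_m)\,\omega_1^s\,\omega_0^{l-s}.$$

For a level $\xi>0$, let $\tau_m$ be the least $s\in\{0,\dots,l\}$ with $g_m(s)>\xi$. If there is no such $s$, then $m$ never hits. Since $g_m$ is nondecreasing, $m$ hits exactly when $W^n(\mathbf y|\mathbf x_m)>\omega^j\xi$. The words and thresholds depend only on the *state* $\Sigma:=(\tilde{\mathbf y},l,\xi)$.

Let $\mathsf m$ be the transmitted message. Given $(\mathsf m,\mathbf Y)$, draw $\xi$ uniformly between $0$ and $\omega^{-j}W^n(\mathbf Y|\mathbf x_{\mathsf m})$. The joint density of $(\mathsf m,\mathbf Y,\xi)$ is then

$$M^{-1}\omega^j\,1\{\mathsf m\text{ hits}\}. \tag{11}$$

We also have $\Pr[s_{\mathsf m}-\tau_{\mathsf m}\ge r]\le(\omega_0/\omega_1)^r$ for integers $r\ge 0$.

*Step 2: typical messages.* Put $\pi_0:=Q^*(y_a)/\omega>0$ and $\pi_1:=Q^*(y_b)-\pi_0>0$. Call $m$ *typical* for $\Sigma$ if the four numbers $N$, $l$, $\tau_m$ and $|x_m|$ are within $n^{9/10}$ of

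$$nQ^*(\{y_a,y_b,y_c\}),\qquad nQ^*(y_c),\qquad n\omega_1\pi_1,\qquad n(1+\omega_1)\pi_1,$$

respectively. Let $\mathcal J$ be the set of integers within $6n^{9/10}$ of $nQ^*(y_a)$.

For $j\in\mathcal J$, the list of typical messages satisfies the hypotheses of Lemma 8 uniformly, with

$$p=\frac{\pi_1}{\pi_0+\pi_1}<q=\frac{\omega_1\pi_1}{\omega_0\pi_0+\omega_1\pi_1}.$$

From now on, $\lambda=\lambda(\Sigma,j)$ and $H=H(\Sigma,j)$ refer to this list. Let $\mathcal G$ be the event that $\mathsf m$ is typical and $j\in\mathcal J$. We claim that

$$\Pr[\text{correct decoding},\ \mathcal G^c]=o(n^{-1/2}). \tag{12}$$

Let $S:=\sum_i\imath(X_i,Y_i)$. By Hoeffding's inequality and the geometric bound in Step 1, the following hold except with probability $o(n^{-1/2})$:

* $S\le nC+n^{2/3}$;
* the joint type of $(\mathbf X,\mathbf Y)$ is within $n^{-1/8}$ of $P\times W$, where $P$ is the type of $\mathbf X$;
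* $s_{\mathsf m}-\tau_{\mathsf m}\le\sqrt n$.

Let $\mathcal A$ be the set of outputs whose type is farther than $n^{-1/8}$ from $Q^*$. Decoding regions are disjoint, so

$$\Pr[\text{correct decoding},\ S\le nC+n^{2/3},\ \mathbf Y\in\mathcal A]\le\frac{e^{nC+n^{2/3}}}M\,Q^{*n}(\mathcal A)\le e^{O(n^{2/3})-cn^{3/4}} .$$

On the remaining event, $PW=Q^*+O(n^{-1/8})$. By (2), the probabilities under $P\times W$ of $\{f(X)=e,\,Y=y\}$, for $e\in\{0,1\}$ and $y\in\{y_a,y_b,y_c\}$, are linear functions of $PW$. So $\mathcal G$ holds on that event, which proves (12).

*Step 3: the converse.* Condition on $(\Sigma,j)$ and on $\mathsf m$ being typical. By (11), the triple $(\mathsf m,I,J)$ is uniform over all hits of typical messages. For each $(I,J)$ the decoder is correct for at most one message. The conditional success probability is therefore at most $H/\lambda$, and

$$1-\varepsilon\le\mathrm E[1_{\mathcal G}\,H/\lambda]+o(n^{-1/2}). \tag{13}$$

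Now condition instead on $(\mathsf m,\Sigma,s_{\mathsf m})$. By (11),

$$j\sim\mathrm{Bin}\Big(N-|x_{\mathsf m}|-l+s_{\mathsf m},\ \frac\omega{1+\omega}\Big). \tag{14}$$

If $\mathsf m$ is typical, the number of trials has order $n$. Each value of $j$ then has probability at most $K/\sqrt n$.

Let $h(\lambda):=(1-e^{-\lambda})/\lambda$. Since $H\le\min\{1,\lambda\}$, we have $H/\lambda-h(\lambda)\le\min\{\lambda,1/\lambda\}$. By Lemma 8(b), $\lambda(\Sigma,j)$ decreases geometrically in $j\in\mathcal J$. So for fixed $\eta>0$, the terms with $\lambda\notin[\eta,1/\eta]$ contribute $O(\eta)$ to

$$\sum_{j\in\mathcal J}\big[H/\lambda-h(\lambda)\big]_+ .$$

There are boundedly many other terms, and each is $o(1)$ by Lemma 8(c). Hence the sum is $o(1)$, uniformly in $\Sigma$. With (13) and (14), this yields

$$1-\varepsilon\le\mathrm E[1_{\mathcal G}\,h(\lambda)]+o(n^{-1/2}). \tag{15}$$

*Step 4: absorbing the error term.* We show that

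$$\Pr\big[\mathcal G,\ \tfrac{1-p}2\le\lambda\le1\big]\ge c/\sqrt n. \tag{16}$$

By (11), every nonnegative function $\phi$ of $(\Sigma,j)$ satisfies

$$\mathrm E\big[1\{\mathsf m\text{ typical}\}\,\phi\big]=\frac1M\sum_{\mathbf y}\omega^j\int_0^\infty\lambda\,\phi\;d\xi. \tag{17}$$

Let $L$ be a large constant and let $t:=nC+L\sqrt n/2$. Note that $Q^{*n}(\mathbf y)$ depends only on $(\tilde{\mathbf y},j,l)$. Take $\phi$ to be the indicator of

$$\{\lambda<e^{-L\sqrt n},\ \ \omega^j\xi\le e^tQ^{*n}(\mathbf y)\}.$$

Then (17) is at most $e^{t-L\sqrt n}/M=o(1)$. Moreover, by Chebyshev's inequality,

$$\Pr[\omega^j\xi>e^tQ^{*n}(\mathbf Y)]\le\Pr[S>t]\le K/L^2 .$$

On the other side, (15) and $h(\lambda)\le1/\lambda$ give $\Pr[\mathcal G,\ \lambda\le e^{L\sqrt n}]\ge1-\varepsilon-o(1)$.

So for large $L$, the following hold together with probability at least $(1-\varepsilon)/2$:

* the event $\mathcal G$, with $|\log\lambda|\le L\sqrt n$;
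* $s_{\mathsf m}-\tau_{\mathsf m}\le\sqrt n$;
* $j$ is within $L\sqrt n$ of the mean of (14).

In that situation the mean of (14) is within $5n^{9/10}$ of $nQ^*(y_a)$. Every integer within $O(\sqrt n)$ of it thus belongs to $\mathcal J$. By Lemma 8(b), one such integer $j^*$ satisfies $\frac{1-p}2\le\lambda(\Sigma,j^*)\le1$.

The existence of $j^*$ is a property of $(\mathsf m,\Sigma,s_{\mathsf m})$. Given this triple, $j=j^*$ has probability at least $c/\sqrt n$ by the de Moivre–Laplace theorem. This proves (16).

The function $h$ is strictly decreasing. With $\theta':=\lfloor\theta M\rfloor/M\le\theta$, the bounds (15) and (16) therefore give, for large $n$,

$$\mathrm E[1_{\mathcal G}\,h(\theta'\lambda)]\ge1-\varepsilon. \tag{18}$$

*Step 5: comparison with the ensemble.* By (17), the left side of (18) is at most

$$\frac1{\theta'M}\sum_{\mathbf y}\omega^j\int_0^\infty\big(1-e^{-\theta'\lambda}\big)\,d\xi .$$

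Fix $\xi$ and a type class of outputs. The average of $\lambda$ over this class is the average number of typical messages that hit. It is thus at most $M\bar P[W^n(\mathbf y|\mathbf X)>\omega^j\xi]$, a quantity that is constant on the class.

Apply Jensen's inequality on each class, substitute $t=\omega^j\xi$, and use $e^{-a}\ge1-a$. The last display is then at most the expression (3) for $p_{\rm suc}(\bar P,\theta'M)$. ∎

*Proof of Theorem 2.* A revealing channel has distinct rows, so $C>0$. Feinstein's bound and Chebyshev's inequality give $\log M^*\ge nC-O(\sqrt n)$. Apply Proposition 9 to optimal codes. For every $\theta<1$ and all large $n$, we obtain $\lfloor\theta M^*\rfloor\le M_{\rm rc}\le M^*$. ∎

### F. Evaluating the Constant

*Proof of Corollary 3.* Both channels are revealing and symmetric. By Theorem 2, it suffices to analyze independent uniform codewords.

*(a)* Given $j$ unerased letters, the success probability is $h(M2^{-j})+O(2^{-j})$, and $h(\lambda)=\Pr[\mathcal E/\mathcal U\ge\lambda]$. Let $Z:=\log_2(\mathcal U/\mathcal E)$. Up to an exponentially small term, the error probability is

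$$\Pr\big[\mathrm{Bin}(n,1-\delta)\le\lceil\log_2M+Z\rceil-1\big].$$

Put $\sigma^2:=\delta(1-\delta)$. The lattice Edgeworth expansion [15, Sec. XVI.4] states that, uniformly in the integer $k$,

$$\Pr[\mathrm{Bin}(n,1-\delta)\le k]=\Phi(t)+\frac{(2\delta-1)(1-t^2)}{6\sigma\sqrt n}\,\varphi(t)+o(n^{-1/2}),$$

where $t=(k+\frac12-n(1-\delta))/(\sigma\sqrt n)$.

Let $t_n$ denote the argument of $\Psi^{-1}$ in the statement. For $\log_2M=t_n+O(1)$, expanding around $z$ shows that the error probability equals

$$\varepsilon+\frac{\varphi(z)}{\sigma\sqrt n}\big(\Psi(\log_2M)-t_n\big)+o(n^{-1/2}). \tag{19}$$

The function $\Psi$ is continuous and strictly increasing, and $\Psi(t+1)=\Psi(t)+1$. The formula follows.

For the numerical statement, we have $\mathrm EZ=(\gamma_{\rm E}-1)/\log2$. Expand $\lceil x\rceil-x-\frac12$ in its Fourier series and put $a_k:=2\pi k/\log2$. This gives

$$|\Psi(t)-t-\mathrm EZ|\le\sum_{k\ge1}\frac{|\Gamma(1+ia_k)|}{\pi k\,|1+ia_k|}<2\cdot10^{-7},$$

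where we used $|\Gamma(1+ia)|^2=\pi a/\sinh\pi a$.

*(b)* We use the nonlattice local limit theorem in the following form. Let $(A_i,B_i)_{i\le n}$ be a triangular array of independent, centered, uniformly bounded pairs. Suppose that their average covariance matrix converges to that of a Gaussian pair $(A,B)$ with $\operatorname{Var}A>0$. Suppose also that $\frac1n\sum_i|\mathrm Ee^{isA_i}|$ stays bounded away from one on compact sets of $s\neq0$. If $a_n/\sqrt n\to a$, then

$$\sqrt n\,\Pr\Big[\Big(\sum_iA_i-a_n,\ n^{-1/2}\sum_iB_i\Big)\in\cdot\ \Big]$$

converges vaguely. The limit is the density of $A$ at $a$, times the product of Lebesgue measure and the law of $B$ given $A=a$. This follows from the standard Fourier argument [17, Sec. 10.4], applied to test functions $\phi(x)e^{i\theta y}$ with $\hat\phi$ of compact support. Our hypothesis on the log-likelihood ratios supplies the nonlattice condition in both uses below.

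Let $S:=\sum_i\imath(X_i,Y_i)$ and $\zeta:=(S-\mathrm E[S|\mathbf Y])/\sqrt{nV^{\rm r}}$. Except with probability $o(n^{-1/2})$, the joint type is within $n^{-1/2}\log n$ of its mean. Fix such a pair $(\mathbf X,\mathbf Y)$, and let $S'$ be a sample from the posterior law of $S$ given $\mathbf Y$. An independent codeword is at least as likely as $\mathbf X$ with probability

$$\pi=\mathrm E\big[e^{-S'}1\{S'\ge S\}\big].$$

Following Bahadur and Ranga Rao [18], tilt the law of $S'$ by $e^{\beta S'}$ so that its mean becomes $S$. Here $\beta=O(n^{-1/2}\log n)$. Expanding the cumulant generating function gives

$$\pi=e^{-S-\zeta^2/2+o(1)}\;\mathrm E_\beta\big[e^{-(1+\beta)(S'-S)}1\{S'\ge S\}\big]=\frac{e^{-S-\zeta^2/2+o(1)}}{\sqrt{2\pi nV^{\rm r}}}.$$

The last step uses the local limit theorem, with Lemma 4(a) controlling the tail. The estimate is uniform, and it also holds with strict inequality, so ties do not matter.

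Put $t:=\log M-\frac12\log(2\pi nV^{\rm r})$. We have $(1-\pi)^{M-1}=\Pr[\mathcal E>-(M-1)\log(1-\pi)]$. For every fixed $\eta>0$, the error probability therefore lies, up to $o(n^{-1/2})$, between the values at $t-\eta$ and $t+\eta$ of

$$G(t):=\Pr[S+\zeta^2/2+\log\mathcal E\le t].$$

Write $t=nC+z\sqrt{nV}+b$ with $b$ bounded. The nonlattice Edgeworth expansion [15, Sec. XVI.4] and $\mathrm E\log\mathcal E=-\gamma_{\rm E}$ give

$$\Pr[S+\log\mathcal E\le t]=\varepsilon+\frac{\varphi(z)}{\sqrt{nV}}\Big(b+\gamma_{\rm E}-\frac{\mu_3}{6V}(z^2-1)\Big)+o(n^{-1/2}).$$

The pair $((S-nC)/\sqrt{nV},\zeta)$ has unit variances and correlation $\sqrt{V^{\rm r}/V}$. Apply the local limit theorem on $\{|\zeta|\le r\}$ and Lemma 5 on its complement, conditionally on $\mathcal E$, and let $r\to\infty$. We obtain

$$\Pr[t-\zeta^2/2<S+\log\mathcal E\le t]=\frac{\varphi(z)}{\sqrt{nV}}\cdot\frac12\Big(1+\frac{V^{\rm r}}V(z^2-1)\Big)+o(n^{-1/2}).$$

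The function $G(t)$ is the difference of the last two displays. Solving $G(t)=\varepsilon$ for $b$ gives the stated formula. ∎

*Remark 4.* Theorem 2 fails for the $q$-ary erasure channel when $q\ge7$ is a prime power and $\varepsilon\ne\frac12$. Take $M=q^k$. Given $j$ unerased letters, no code succeeds with probability above $\min\{1,q^{j-k}\}$.

A random linear code falls short of this bound by at most its probability of rank deficiency, which is at most $q^{-|j-k|}/(q-1)$. Summed over $j$, the shortfall is at most $(q+1)/(q-1)^2<1/e$. Independent uniform codewords, which are optimal in (3) by concavity, fall short by $1/e-o(1)$ at $j=k$ alone.

The analogues of (19) for the two ensembles thus differ by order $n^{-1/2}$. The sequence $t_n$ is dense modulo one when $z\neq0$. Hence $\log M^*-\log M_{\rm rc}$ stays bounded away from zero along a subsequence.

## IV. Conclusion and Open Problems

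Theorem 1, together with the zero-dispersion results of [5], [8], [9], determines $\log M^*(W^n,\varepsilon)$ up to $O(1)$ for every DMC and every $\varepsilon$. Theorem 2 reduces the remainder to $o(1)$ for revealing channels. For these channels the constant is set by random coding, and for those in Corollary 3 it is explicit.

We have not determined the constant for all DMCs. Remark 4 shows that it can depend on algebraic constructions. We expect the conclusion of Theorem 2 to hold whenever $C>0$ and all transition probabilities are positive, but we have no proof even for the binary symmetric channel. The obstacle is Step 1 of Lemma 8, which needs an output that eliminates codewords outright. The Z-channel is also open, as is the constant term under the maximal error criterion.
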